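\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\bB}{\mathbb B}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\uE}{\underline{\mathcal E}}
\newcommand{\tM}{\widetilde{\mathcal M}}
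\newcommand{\oM}{\overline{\mathcal M}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\pdeg}{par-deg}

\title{Semi-positivity from Higgs bundles with arbitrary Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Brunebarbe's semi-positivity theorem to all semistable filtered regular meromorphic Higgs bundles, with no condition on the Chern classes. The dual of a subsheaf of the kernel of the Higgs field becomes weakly positive after an explicit twist, proportional to the square root of the discriminant. The bound is sharp on surfaces. In higher dimension it is sharp up to a factor depending only on the dimension.
\end{abstract}

\maketitle

\section{Statement of the main results}

Let $X$ be a smooth projective complex variety of dimension $n\ge2$, let $D=\sum D_i$ be a simple normal crossing divisor, and let $\cL=\cO_X(H)$ be an ample line bundle. Let $(\uE,\theta)$ be a filtered regular meromorphic Higgs bundle of rank $r$ on $(X,D)$. Thus $\uE=(\cE^\alpha)$ is a locally abelian parabolic bundle with real weights, and the Higgs field $\theta$ is logarithmic on each $\cE^\alpha$. We write $\cE^\diamond=\cE^0$.

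Brunebarbe \cite[Theorem 1.1]{Bru} generalized the theorems of Fujita, Kawamata and Zuo as follows. If $(\uE,\theta)$ is $\mu_\cL$-polystable and its parabolic Chern classes vanish, then every subsheaf $\cA\subset\cE^\diamond$ killed by $\theta$ has a weakly positive dual $\cA^\star$. We remove the condition on the Chern classes and determine how much positivity can be lost.

Fix a class $\beta\in N^1(X)_\bR$ with $r\beta\cdot H^{n-1}=\ch_1(\uE)\cdot H^{n-1}$, and set
\[
\delta=\bigl(-2\ch_2(\uE)+2\beta\ch_1(\uE)-r\beta^2\bigr)\cdot H^{n-2}.
\]
In degree zero one can take $\beta=0$, and then $\delta=-2\ch_2(\uE)H^{n-2}$. One can always take $\beta=c_1(\uE)/r$, and then $r\delta$ is the discriminant $(2rc_2-(r-1)c_1^2)H^{n-2}$. In the semistable case $\delta\ge0$, by the Bogomolov--Gieseker inequality \cite[Theorem 6.5]{Moc} and the Hodge index theorem.

\begin{theorem}\label{main}
Assume that $(\uE,\theta)$ is $\mu_\cL$-semistable and, if $n\ge3$, that $\cL$ is globally generated. Set
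\[
\tau=C_n\,\frac{\sqrt\delta}{(H^n)^{1/(2n-2)}},\qquad\text{where } C_2=1\text{ and } C_n=6n\text{ for }n\ge3 .
\]
If $\cA\subset\cE^\diamond$ is a subsheaf with $\theta(\cA)=0$, then $\cA^\star\langle\beta+tH\rangle$ is weakly positive for every $t>\tau$.
\end{theorem}

Weak positivity of twisted sheaves is defined in section \ref{sec:wp}. The bound involves neither the rank, nor the boundary, nor the canonical class of $X$. For an arbitrary ample $\cL$, the theorem applies to any globally generated power. When $\delta=0$ we also reach the value $t=\tau$ and locate the base locus, so that Brunebarbe's theorem is recovered.

\begin{theorem}\label{zero}
Assume that $(\uE,\theta)$ is $\mu_\cL$-semistable and that $\delta=0$. If $\cA\subset\cE^\diamond$ is a subsheaf with $\theta(\cA)=0$, then $\cA^\star\langle\beta\rangle$ is weakly positive at each point of $X\setminus D$ near which $\cA$ is a subbundle of $\cE^\diamond$.
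\end{theorem}

Both exponents in the formula for $\tau$ are optimal, and so is the constant for surfaces.

\begin{theorem}\label{sharp}
Fix $n\ge2$ and $r\ge1$, and consider the setting of Theorem \ref{main} with $\beta=0$.
\begin{enumerate}
\item The constant $C_2=1$ cannot be decreased, and $C_n$ cannot be replaced by a number smaller than $(n-1)/\sqrt n$.
\item For every $\varepsilon>0$ there are pairs $(X,\cL)$ with $H^n$ arbitrarily large, each carrying examples with $\delta$ arbitrarily large, in which $\cA^\star\langle tH\rangle$ is not weakly positive for $t=(1-\varepsilon)\sqrt\delta/(H^n)^{1/(2n-2)}$.
\end{enumerate}
\end{theorem}

We do not determine the best value of $C_n$ for $n\ge3$.

There is no pluriharmonic metric when $\delta>0$, and the proof goes through characteristic $p$. In section \ref{sec:cartier} we embed the Frobenius pull-back of $\cA$ in a sheaf whose discriminant grows like $p^2\delta$, while its instability, with no Higgs field, stays bounded. Since $\theta$ need not be nilpotent, this is done for many copies of $\cA$ at once. We then produce sections of the dual sheaf, by Riemann--Roch on surfaces and by the estimate of section \ref{sec:pn} in higher dimension. These sections need not lift to characteristic zero. We return there by comparing volumes (section \ref{sec:wp}).

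\begin{rems}
\begin{enumerate}
\item The earlier results known to us concern the case $\delta=0$. For polystable bundles and $\beta=0$, Theorem \ref{zero} is \cite[Theorem 6.1]{Bru}. Langer \cite{LaNear} treated semistable logarithmic Higgs bundles with trivial parabolic structure. He proved that $\cA^\star$ is nef when $\cA$ is a subbundle, and obtained an analogue in positive characteristic. Arapura \cite{Ara} and Arapura--Hao--Li \cite{AHL} derived semi-positivity statements from vanishing theorems. Weak positivity is not stable under extensions \cite{EFI}, so one cannot simply pass to Jordan--H\"older factors.

\item The use of the Cartier transform of Ogus--Vologodsky \cite{OV} to study complex Higgs bundles follows Langer \cite{LaBog} and Arapura \cite{Ara}. For a parabolic version of this transform see \cite{KS}. The comparison of volumes adapts to mixed characteristic an argument of Jiao \cite{Jiao}.

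\item The prototype of a bound of order $\sqrt{c_2}$ is Hartshorne's theorem on the first section of a reflexive sheaf of rank two on $\bP^3$ \cite{Har}. Section \ref{sec:pn} uses the projection from a line, as Barth--Elencwajg \cite{BE} did. It also applies Bogomolov's inequality to an extension, as in Mumford's proof of the vanishing theorem on surfaces.

\item Here is an application. Let $X$ be a surface with $K_X$ ample. Since $T_X$ is $K_X$-semistable, so is the Higgs bundle $\cO_X\oplus T_X$ with $\theta(1)=\mathrm{id}$ and $\theta(T_X)=0$. Take $\beta=-K_X/3$ and $\cA=T_X$. Then $\Omega^1_X\langle-\varepsilon K_X\rangle$ is weakly positive for
\[
\varepsilon<\tfrac13-\sqrt{2c_2/c_1^2-\tfrac23}.
\]
This bound is positive when $7c_1^2>18c_2$. For the positivity of $\Omega^1_X$ along curves on surfaces of positive index, see Miyaoka \cite{Miy}.
\end{enumerate}
\end{rems}

\section{A review of parabolic bundles and slope inequalities}

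\subsection{Parabolic bundles}
Locally, $\uE$ is a sum of parabolic line bundles $\cO(\sum a_iD_i)$ with $0\le a_i<1$. The part of weight $\alpha$ of such a summand is $\cO(\sum\lfloor a_i-\alpha_i\rfloor D_i)$. Let $\Gr_{i,a}$ be the graded piece of weight $a$ of $\cE^\diamond|_{D_i}$, and let $r_{i,a}$ be its rank. For a component $T$ of $D_i\cap D_j$ with $i<j$, let $r_{T,a,b}$ be the number of local summands with weights $(a,b)$ along $T$. Pushing classes forward to $X$, we have \cite[Chapter 3]{Moc}
\begin{equation}\label{parch}
\begin{aligned}
\ch_1(\uE)&=c_1(\cE^\diamond)+\sum a\,r_{i,a}D_i,\\
\ch_2(\uE)&=\ch_2(\cE^\diamond)+\sum\Bigl(a\,c_1(\Gr_{i,a})+\frac{a^2}2r_{i,a}D_i^2\Bigr)+\sum ab\,r_{T,a,b}[T].
\end{aligned}
\end{equation}
Saturated subsheaves and their torsion-free quotients carry induced parabolic structures. Semistability refers to the parabolic slopes of $\theta$-stable saturated subsheaves.

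\subsection{Two inequalities of Langer}
In this subsection $Y$ is a smooth projective variety of dimension $n$ over any algebraically closed field, and $\cF$ is a torsion-free sheaf of rank $R$ on $Y$. By the \emph{slopes} of $\cF$ we mean those of its Harder--Narasimhan factors.

If $H$ is very ample, $\mu\ge0$ and $\mu_{\max}(\cF)\le\mu H^n$, then \cite[Theorem 3.3]{LaMixed}
\begin{equation}\label{sections}
h^0(\cF)\le R\,H^n\binom{\mu+\log(R+1)+n}{n}.
\end{equation}

Let $L_1,\dots,L_{n-1}$ be nef divisors whose product is numerically non-zero. If $\cF$ is strongly semistable for $L_1\cdots L_{n-1}$, then \cite[Theorem 3.2]{LaAnn}
\begin{equation}\label{bog}
\bigl(c_1(\cF)^2-2R\ch_2(\cF)\bigr)L_2\cdots L_{n-1}\ge0 .
\end{equation}
On a projective space every semistable sheaf is strongly semistable \cite{MR}.

We use \eqref{bog} when $Y$ is the blow-up of $\bP^n$, $n\ge3$, at a point or along a line. Let $H$ be the hyperplane class, $E$ the exceptional divisor, and $F=H-E$. Set $\omega=F^{n-2}$ for a point and $\omega=HF^{n-3}$ for a line. In both cases
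\[
H\omega\equiv H^{n-1},\qquad H^2\omega=HF\omega=1,\qquad F^2\omega=0 .
\]
Let $h$ and $u$ be the slopes of $\cF$ with respect to $H\omega$ and $F\omega$. Then $c_1(\cF)^2\omega=R^2(2hu-u^2)$. So if $\cF$ is strongly semistable for either of these two classes,
\begin{equation}\label{bogY}
2\ch_2(\cF)\,\omega\le R(2hu-u^2)\le Rh^2 .
\end{equation}
For $H\omega$ semistability is enough, since it is tested on $\bP^n$ outside codimension two.

\section{Weak positivity and reduction modulo $p$}\label{sec:wp}

\begin{defin}
Let $\cF$ be a torsion-free sheaf on $X$ which is locally free at $x$, and let $\gamma\in N^1(X)_\bR$. We call $\cF\langle\gamma\rangle$ \emph{weakly positive at $x$} if, for every $\bQ$-divisor $\Gamma$ with $\Gamma-\gamma$ ample, the sheaf $(S^m\cF)^{\star\star}(m\Gamma)$ is globally generated at $x$ for sufficiently divisible $m$. We call it \emph{weakly positive} if this holds at all points of a dense open set.
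\end{defin}

For $\gamma=0$ this is the notion used in \cite{Bru}.

\subsection{The projectivization of $\cA$}
To prove Theorems \ref{main} and \ref{zero} we may assume that $\cA$ is non-zero and saturated in $\cE^\diamond$. It is then a subbundle on a maximal open set $X^\circ$, whose complement has codimension at least two. Take the closure of the bundle of lines in $\cA|_{X^\circ}$ inside the bundle of lines in $\cE^\diamond$. Resolve it by blow-ups with centres over $X\setminus X^\circ$. We obtain a smooth projective variety $q:P\to X$ and a tautological subbundle $\cO_P(-\xi)\subset q^*\cE^\diamond$. This subbundle is killed by the map $q^*\cE^\diamond\to q^*(\cE^\diamond\otimes\Omega^1_X(\log D))$.

Fix an ample $\bQ$-divisor $A=\xi+aq^*H-T$, where $T$ is effective and lies over $X\setminus X^\circ$. We write $\bB$ for stable base loci.

\begin{lem}\label{fibre}
Let $\Gamma$ be a $\bQ$-divisor on $X$, let $\eta>0$ be rational, and set
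\[
\Lambda=\xi+q^*\Gamma,\qquad \Gamma_\eta=(\Gamma+2\eta aH)/(1+2\eta).
\]
If $x\in X^\circ$ and the fibre $P_x$ does not meet $\bB(\Lambda+\eta A)$, then $\cA^\star\langle\Gamma_\eta\rangle$ is weakly positive at $x$.
\end{lem}

\begin{proof}
For $m$ divisible, the sections of $m(\Lambda+\eta A)$ restrict to a base point free space $\Sigma$ of forms of degree $m(1+\eta)$ on the projective space $P_x$. Hence $\Sigma\cdot H^0(\cO(l))=H^0(\cO(l+m(1+\eta)))$ for all large $l$. For $i\gg0$ the sections of $im\eta A$ restrict onto $H^0(P_x,\cO(im\eta))$. Multiplying $i$ times by $\Sigma$, we see that the sections of $im(\Lambda+2\eta A)$ restrict onto $H^0(P_x,\cO(m'))$, where $m'=im(1+2\eta)$. They define sections of $(S^{m'}\cA^\star)^{\star\star}(m'\Gamma_\eta)$ which generate it at $x$.
\end{proof}

\subsection{Reduction modulo $p$}
Any finite collection of data over $\mathbb C$ is defined over a finitely generated subring which is smooth over $\mathbb Z$. A \emph{reduction} is the base change by a homomorphism from this ring to some $\overline{\mathbb F}_p$. It lifts to $W_2(\overline{\mathbb F}_p)$. A property holds for \emph{almost all reductions} if it holds for all of them once the ring is large enough. In particular we may assume that $p$ is large, and we may impose finitely many such properties at once. In the next proof a reduction is marked by an index $p$.

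\begin{prop}\label{lift}
Let $P$ be a smooth projective complex variety, $Z\subset P$ a closed subvariety and $\Lambda$ a $\bQ$-divisor. Suppose that for every $\varepsilon>0$, almost every reduction carries an effective $\bQ$-divisor $\Theta\sim_\bQ\Lambda_p$ with $\ord_{Z_p}\Theta\le\varepsilon$. Then $Z\not\subset\bB(\Lambda+A)$ for every ample $\bQ$-divisor $A$.
\end{prop}

\begin{proof}
Let $e=\dim P$. We first show that for every $\bQ$-divisor $L$ and every $\eta>0$,
\begin{equation}\label{vol}
\vol(L)\le\vol(L_p)\le\vol(L)+\eta\quad\text{for almost all reductions.}
\end{equation}
The first inequality is the semicontinuity of $h^0$. For the second we may assume that $L$ is big, by adding an ample class and using the continuity of the volume. Fujita approximation and the orthogonality estimate of \cite{BDPP} (see \cite[Theorem 11.4.21]{Laz}) give a smooth modification on which $L\sim_\bQ L'+L''$, with $L'$ ample and $L''$ effective, such that $L'^e$ and $L\cdot L'^{e-1}$ are as close to $\vol(L)$ as we wish. These data persist in almost all reductions. Applying \eqref{sections} to the multiples of $L_p$ gives
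\[
\vol(L_p)\le(L\cdot L'^{e-1})^e/(L'^e)^{e-1},
\]
and \eqref{vol} follows.

Now let $L=\Lambda+A/2$. Then $\vol(L_p)\ge(A/2)^e$, so $L$ is big by \eqref{vol}. By \cite[Proposition 2.8]{ELMNP} it suffices to show that the asymptotic order $\ord_Z\|L\|$ is zero. Suppose it is not. Choose a rational number $0<\sigma\le\ord_Z\|L\|$ such that $A/2\sigma$ is very ample. Let $f:P'\to P$ be a smooth modification with a prime divisor $G$ computing $\ord_Z$. Then $\vol(f^*L-\sigma G)=\vol(L)$.

In a reduction, take $\Theta$ and a closed point $z\in Z_p$ with $\ord_z\Theta\le\sigma/2$. For $m$ divisible, choose a space of sections of $mA_p/2$ which maps isomorphically onto $\cO_z/\mathfrak m_z^{m\sigma/2}$. Multiply it by the equation of $m\Theta$. The non-zero sections of $mL_p$ so obtained have order less than $m\sigma$ at $z$, so none of them comes from $m(f^*L-\sigma G)_p$. Therefore
\[
\vol(L_p)\ge\vol\bigl((f^*L-\sigma G)_p\bigr)+(\sigma/2)^e\ge\vol(L)+(\sigma/2)^e
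\]
for almost all reductions. This contradicts \eqref{vol}.
\end{proof}

\section{The inverse Cartier transform}\label{sec:cartier}

From now on $(\uE,\theta)$ is semistable, and we use the same letters for objects and their reductions. Estimates such as $O(p)$ are uniform in the reduction. They may depend on the complex data and on the integer $N$ below. Represent $\beta$ by an $\bR$-divisor $\sum\beta_iA_i$ with the $A_i$ very ample, and set $B=\sum\lfloor p\beta_i\rfloor A_i$.

\begin{prop}\label{cartier}
Fix $N\ge1$. On almost every reduction of $X$ there are torsion-free sheaves $\cV_1$ and $\cV$, a nilpotent endomorphism $\lambda$ of $\cV$, and a morphism $v:\cO_P(-p\xi-q^*B)\to q^*\cV$, with the following properties.
\begin{enumerate}
\item[(a)] The sheaf $\cV_1$ has rank $r$ and its slopes are $O(1)$. Its first Chern class is a combination of fixed divisors with coefficients $O(p)$, and
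\[
-2\ch_2(\cV_1)H^{n-2}=\delta p^2+O(p).
\]
\item[(b)] The sheaf $\cV$ is an iterated extension of $N+r$ copies of $\cV_1$.
\item[(c)] Near each $x\in X^\circ\setminus D$ the sheaf $\cV$ has a free direct summand in which $v,\lambda v,\dots,\lambda^{N-1}v$ take linearly independent values at every point of $P_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Semistability persists in almost all reductions, since destabilizing saturated subsheaves form a bounded family by Grothendieck's lemma. We work on such a reduction and denote its absolute Frobenius by $\Phi$.

\emph{Step 1: Simpson's filtration} (compare \cite{Sim}).
For a saturated subsheaf $\cG\subset\cE^\diamond$ put $d(\cG)=\pdeg\cG-\rk\cG\cdot\beta H^{n-1}$. Consider increasing chains $(\cG_i)_{i\in\mathbb Z}$ of saturated subsheaves, going from $0$ to $\cE^\diamond$, with
\[
\theta(\cG_i)\subset\cG_{i+1}\otimes\Omega^1_X(\log D).
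\]
If $\cG_i=\cG_{i+1}$, this term is $\theta$-stable, so deleting the repetition does not decrease $\sum d(\cG_i)$. The values of $d$ are bounded above and lie in finitely many cosets of $\mathbb Z$. Hence some chain maximizes $\sum d(\cG_i)$, and we may assume $\cG_0=0$ and $\cG_r=\cE^\diamond$.

The parabolic Higgs sheaf $\Gr=\bigoplus\cG_i/\cG_{i-1}$ is then semistable. Otherwise its maximal destabilizing subsheaf, being invariant under $\mathbb G_m$, has the form $\bigoplus\cG'_i/\cG_{i-1}$. The $\cG_i'$ form a chain as above with $\sum d(\cG'_i)>\sum d(\cG_{i-1})$, a contradiction.

\emph{Step 2: the parabolic Frobenius pull-back.}
Inside $(\Phi^*\cE^\diamond)(*D)$ set
\[
\widehat\cE=\sum_\alpha(\Phi^*\cE^\alpha)\Bigl(\sum\lfloor p\alpha_i\rfloor D_i\Bigr).
\]
A local summand $\cO(\sum a_iD_i)$ of $\uE$ contributes $\cO(\sum\lfloor pa_i\rfloor D_i)$. So $\widehat\cE$ is a vector bundle containing $\Phi^*\cE^\diamond$. It is preserved by $\Phi^*\theta$, and the canonical connection $\nabla^{\rm can}$ is logarithmic on it.

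We pass from $\Phi^*\cE^\diamond$ to $\widehat\cE$ by treating the $D_i$ one after another. Along $D_i$ the successive quotients are the sheaves $(\Phi^*\Gr_{i,a})(lD_i)$ on $D_i$, for $1\le l\le\lfloor pa\rfloor$, modified along the components already treated. Adding their contributions, we find that $\ch_1(\widehat\cE)$ and $\ch_2(\widehat\cE)$ are given by \eqref{parch}, with each bundle replaced by its Frobenius pull-back and each weight $a$ by $\lfloor pa\rfloor$. Thus
\begin{equation}\label{chhat}
\ch_j(\widehat\cE)=p^j\ch_j(\uE)+O(p^{j-1}),\qquad j=1,2 .
\end{equation}

Let $\widehat\cG_i$ be the saturation of $\Phi^*\cG_i$ in $\widehat\cE$. At a generic point of $D$, the parabolic filtration and a flag of saturated subsheaves can be split simultaneously. So in codimension one the construction $\cF\mapsto\widehat\cF$ commutes with saturated subquotients, and $\deg\widehat\cF\le p\pdeg\cF$.

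\emph{Step 3: gluing.}
We use the description of the inverse Cartier transform in \cite[\S2]{LSZ}, and its logarithmic form in \cite[\S6]{LSYZ}. Local logarithmic liftings of $\Phi$ modulo $p^2$, on the members of an affine cover, give linear maps
\[
\zeta_U:\Phi^*\Omega^1_U(\log D)\to\Omega^1_U(\log D),\qquad h_{UU'}:\Phi^*\Omega^1_{U\cap U'}(\log D)\to\cO_{U\cap U'} .
\]
The $h_{UU'}$ form a cocycle, and $\zeta_U-\zeta_{U'}=dh_{UU'}$. For $l=1$ and $l=N+r$ consider the Rees module modulo $\lambda^l$,
\[
\cR_l=\bigoplus_i(\widehat\cG_i/\widehat\cG_{i-l})\,\lambda^i,\qquad\text{with the operator }\vartheta=\lambda\,\Phi^*\theta .
\]
This operator raises $i$ by one, so it is nilpotent of exponent less than $p$ when $p>N+2r$. The maps $\exp(h_{UU'}(\vartheta))$ glue the $(\cR_l|_U,\nabla^{\rm can}+\zeta_U(\vartheta))$ to a torsion-free sheaf $\cR'_l$ with a logarithmic connection $\nabla$. Set
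\[
\cV_1=\cR'_1(-B),\qquad\cV=\cR'_{N+r}(-B).
\]

Multiplication by $\lambda$ commutes with the gluing maps, and its powers give the filtration in (b). For $r\le i\le N+r$ the component of degree $i$ of $\cR_{N+r}$ is $\widehat\cE$. The map
\[
\cO_P(-p\xi)\to q^*\Phi^*\cE^\diamond\to q^*\widehat\cE\,\lambda^r
\]
is killed by $\vartheta$, so it is fixed by the gluing maps. This defines $v$, and (c) is clear.

The sheaf $\cR_1'$ has a filtration with quotients $\widehat\cG_i/\widehat\cG_{i-1}$, so it has the same Chern character as $\widehat\cE$. Now \eqref{chhat} gives the assertions of (a) on Chern classes, and shows that $\deg\cV_1=O(1)$.

\emph{Step 4: slopes.}
Let $\cF\subset\cR'_1$ be a saturated $\nabla$-stable subsheaf. Away from $D$ the $p$-curvature of $\nabla$ is $\pm\vartheta$. So in each chart $\cF$ is stable under $\vartheta$, and hence under $\nabla^{\rm can}$. By Cartier descent, $\cF$ is obtained in codimension one by gluing $\widehat{\cF_0}$, for a saturated Higgs subsheaf $\cF_0\subset\Gr$. The gluing maps are unipotent, so they do not change the determinant. By Step 1,
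\[
\deg\cF\le p\pdeg\cF_0\le p\rk\cF\cdot\beta H^{n-1}.
\]
Thus $\mu(\cF(-B))\le O(1)$.

Fix $a>0$ such that $T_X(-\log D)(aH)$ is globally generated. Let $\cF$ be the first step of the Harder--Narasimhan filtration of $\cR_1'$ after which the slope drops by more than $aH^n$. If there is none, let $\cF=\cR_1'$. The linear map $\cF\to(\cR'_1/\cF)\otimes\Omega^1_X(\log D)$ induced by $\nabla$ vanishes by comparison of slopes. So $\cF$ is $\nabla$-stable, and
\[
\mu_{\max}(\cV_1)\le\mu(\cF(-B))+raH^n\le O(1).
\]
Since $\deg\cV_1=O(1)$, all slopes of $\cV_1$ are $O(1)$.
\end{proof}

\section{Reflexive sheaves on projective space}\label{sec:pn}

This section is needed only for $n\ge3$. The base field is algebraically closed, and we regard Chern characters on $\bP^n$ as numbers.

\begin{lem}\label{split}
Let $\cM$ be a reflexive sheaf of rank $R$ on $\bP^n$ with slopes in $[-C,C]$. Its splitting type $(a_i)$ on a general line satisfies
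\[
\sum a_i^2\le-2\ch_2(\cM)+6RC\max|a_i| .
\]
\end{lem}

\begin{proof}
Blow up a general point, and take the Harder--Narasimhan filtration of $\cM$ relative to the projection to $\bP^{n-1}$. Its factors are strongly semistable for $F\omega$, because the generic fibre is a line. Let $r_j,h_j,u_j$ be their ranks and their two slopes. The $u_j$ decrease, and with multiplicities $r_j$ they are the $a_i$. By \eqref{bogY},
\[
2\ch_2(\cM)\le2\sum r_jh_ju_j-\sum a_i^2 .
\]
The partial sums of $\sum r_jh_j$ are at most $RC$, and the total sum is at least $-RC$. Summation by parts gives $\sum r_jh_ju_j\le3RC\max|a_i|$.
\end{proof}

In our application the discriminant is proportional to $N$. The exterior powers in the next statement allow the twist per factor to be independent of $N$.

\begin{prop}\label{pn}
Fix integers $n\ge3$ and $R,N\ge1$, and real numbers $C\ge0$ and $\nu\ge1$. The following holds for every integer $\kappa$ which is large enough in terms of these numbers.

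Let $\cM$ be a reflexive sheaf of rank $R$ on $\bP^n$ with slopes in $[-C,C]$. Suppose that $\cM$ is locally free along a line $\ell$, that $\cM_\ell:=\cM|_\ell=\bigoplus\cO(a_i)$, and that
\[
|a_i|\le\kappa,\qquad\sum a_i^2\le N\nu\kappa^2,\qquad-2\ch_2(\cM)\le N\nu\kappa^2 .
\]
Then there exist
\begin{itemize}
\item a saturated subsheaf $\cM_0\subset\cM$ of rank at most $N/8$, stable under all endomorphisms of $\cM$, and
\item a subspace $S$ of codimension at most $N\nu^{n-1}/4$ in the generic fibre of $\oM=\cM/\cM_0$,
\end{itemize}
such that for all $j\ge5N/8$ the space $\bigwedge^jS$ lies in the span of the global sections of $(\bigwedge^j\oM)^{\star\star}(6n\kappa j)$.
\end{prop}

\begin{proof}
Set
\[
k=\lceil2\nu\kappa\rceil,\qquad m=2k,\qquad s=(4n+1)\kappa .
\]
Let $Y$ be the blow-up of $\ell$, and let $\pi:Y\to Z=\bP^{n-2}$ be the projection. Its fibres are the planes through $\ell$. We have $\cO_Y(F)=\pi^*\cO_Z(1)$ and $E=\ell\times Z$. The pull-back of $\cM$ to $Y$ is reflexive and is still denoted by $\cM$. It satisfies
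\begin{equation}\label{onE}
\cM(iH-jE)|_E=\cM_\ell(i-j)\boxtimes\cO_Z(j).
\end{equation}
Degrees and slopes on $Y$ refer to $H^{n-1}$ unless we say otherwise.

\emph{Step 1: an extension of $\cM$.}
Since $m>\kappa$, \eqref{onE} shows that a local section of $\pi_*\cM(-mE)$ vanishes to infinite order along $E$. So $\pi_*\cM(-mE)=0$. The same argument applies to $\cM/f\cM$, for a non-zero local function $f$ on $Z$. Indeed, by reflexivity its associated subvarieties are the components of $\pi^{-1}(f=0)$, and they all meet $E$. It follows that
\[
\cW=R^1\pi_*\cM(-mE)
\]
is torsion-free. Let $\cW_+$ be the part of its Harder--Narasimhan filtration with slopes at least $m$, and set
\[
\cG=(\pi^*\cW_+)(mE)=\pi^*(\cW_+(-m))(mH).
\]
Every quotient $\cF$ of $\cG$ has $\deg\cF\ge m\rk\cF$. To see this, restrict to a general linear $\bP^{n-2}\subset\bP^n\setminus\ell$, which maps isomorphically onto $Z$.

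By adjunction, $\operatorname{Ext}^1(\cG,\cM)=\operatorname{Hom}(\cW_+,\cW)$. The inclusion thus defines an extension
\[
0\to\cM\to\tM\to\cG\to0
\]
with $\pi_*\tM(-mE)=0$ and $R^1\pi_*\tM(-mE)=\cW/\cW_+$. An endomorphism of $\cM$ preserves $\cW_+$, so it extends to $\tM$.

\emph{Step 2: sections of $\tM$.}
Let $\cN\subset\tM$ be the smallest saturated subsheaf with $H^0(\cN(sH))=H^0(\tM(sH))$. Let $\epsilon$ be the corank of $\cN\cap\cM$ in $\cM$. We claim that
\begin{equation}\label{eps}
\epsilon\le N\nu^{n-1}/4 .
\end{equation}

For $0\le j\le s+m$ put $\cP_j=\pi_*(\cM(sH)|_{jE})$ and $b_j=h^0(\cO_Z(j))$. Write $\cP=\cP_{s+m}$. By \eqref{onE} there are exact sequences
\begin{equation}\label{Pj}
0\to H^0(\cM_\ell(s-j))\otimes\cO_Z(j)\to\cP_{j+1}\to\cP_j\to H^1(\cM_\ell(s-j))\otimes\cO_Z(j).
\end{equation}
Let $e_j$ be the generic rank of the last map, and put $e=\sum e_j$. A subsheaf of rank $g$ of a sum of copies of $\cO_Z(j)$ has at most $gb_j$ independent sections, and $H^1(\cO_Z(j))=0$. Moreover $\sum_{j\ge0}h^0(\cO_\ell(i-j))\,b_j=\binom{i+n}n$ for $i\ge0$. Hence
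\begin{equation}\label{rkP}
\rk\cP=\sum_i\binom{s+a_i+2}2-e,\qquad h^0(\cP)\ge\sum_i\binom{s+a_i+n}n-e\,b_{s+m}.
\end{equation}

There is also an exact sequence
\[
0\to\pi_*\cM(sH)\to\cP\xrightarrow{\ \partial\ }\cW(s).
\]
On the generic fibre of $\pi$ we have $H^2(\cM(s))=0$, since $H^1(\cM_\ell(i))=0$ for $i\ge s$. Riemann--Roch on this plane gives
\[
\rk\pi_*\cM(sH)\ge\sum_i\binom{s+a_i+2}2+\ch_2(\cM)-\frac12\sum a_i^2 .
\]
Comparing with \eqref{rkP}, we get
\begin{equation}\label{loss}
e+\rk\partial\le N\nu\kappa^2 .
\end{equation}

Let $\cP'=\partial^{-1}(\cW_+(s))$. Write $\rk\partial=w'+w''$, where $w'=\rk\partial(\cP')$ and $w''=\rk\cP/\cP'$. Put
\[
b=\binom{s+m+\log(N\nu\kappa^2+1)+n-2}{n-2}\ge b_{s+m}.
\]
The sheaf $\cP/\cP'$ embeds in $(\cW/\cW_+)(s)$, so its slopes are less than $s+m$. By \eqref{sections} it has at most $w''b$ independent sections. Therefore
\begin{equation}\label{lower}
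h^0(\cP')\ge\sum_i\binom{s+a_i+n}n-(e+w'')b .
\end{equation}

We now bound $h^0(\cP')$ from above. By Step 1, $\pi_*\tM(sH)$ is the kernel of the map $\pi_*(\tM(sH)|_{(s+m)E})\to(\cW/\cW_+)(s)$. The source of this map contains $\cP$, because $\cG$ is torsion-free. So $\cP'\subset\pi_*\tM(sH)$. By the definition of $\cN$, the sheaf $\cP''=\cP'\cap\pi_*\cN(sH)$ has the same global sections as $\cP'$. It contains $\pi_*(\cN\cap\cM)(sH)$ with corank at most $w'$.

Filter these subsheaves of $\cP$ by the order of vanishing along $E$. Their $j$-th graded pieces embed in $H^0(\cM_\ell(s-j))\otimes\cO_Z(j)$. The image of the saturated subsheaf $\cN\cap\cM$ in $\cM|_E$ has rank $R-\epsilon$. It therefore projects injectively to $\bigoplus_{i\in J}\cO(a_i)\boxtimes\cO_Z$ for some set $J$ of $R-\epsilon$ indices. So the $j$-th graded piece of $\pi_*(\cN\cap\cM)(sH)$ has rank at most $\sum_{i\in J}h^0(\cO_\ell(s+a_i-j))$. Passing to $\cP''$ increases these ranks by at most $w'$ in total. Hence
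\[
h^0(\cP')=h^0(\cP'')\le\sum_{i\in J}\binom{s+a_i+n}n+w'b .
\]
Together with \eqref{loss} and \eqref{lower}, this gives $\epsilon\binom{s-\kappa+n}n\le N\nu\kappa^2b$. Now $s-\kappa=4n\kappa$ and $s+m\le\nu(4n+5)\kappa+2$. So, as $\kappa\to\infty$,
\[
\epsilon\le(1+o(1))\,N\nu^{n-1}\,\frac{n(n-1)}{16n^2}\Bigl(1+\frac5{4n}\Bigr)^{n-2}.
\]
Since $\exp(5/4)<4$, the claim \eqref{eps} follows.

\emph{Step 3: a small quotient of $\tM$.}
Let $\cK$ be the part of the Harder--Narasimhan filtration of $\tM$ with slopes greater than $k$. Set $\cU=\tM/\cK$ and $\cM_0=\cK\cap\cM$. By Step 1, $\cM_0$ is stable under the endomorphisms of $\cM$. We have $\oM\subset\cU$. Put $\rho_0=\rk\cM_0$ and $\rho_1=\rk\cU/\oM$. We claim that
\begin{equation}\label{small}
\deg\cU\le N\kappa/2+O(1),\qquad\rho_0+\rho_1\le N/8 .
\end{equation}
Since $\cU/\oM$ is a quotient of $\cG$, we already know that
\begin{equation}\label{degU}
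\deg\cU\ge2k\rho_1-RC .
\end{equation}

Consider the additive function
\[
\psi(\cF)=2\ch_2(\cF(-kH))\,\omega-k^2\rk\cF=2\ch_2(\cF)\,\omega-2k\deg\cF,
\]
and let $\gamma=\deg\cG(-mH)$. Classes of codimension two pulled back from $Z$ have product zero with $\omega$. Hence
\begin{equation}\label{psi}
\psi(\cG)=2k\gamma,\qquad\psi(\cM)\ge-N\nu\kappa^2-O(\kappa).
\end{equation}

We need two facts about a subsheaf $\cF\subset\tM$. First, its slope on the generic fibre of $\pi$ is at most $m$. Indeed, on this plane $\cG$ is a sum of copies of $\cO(m)$, and restriction to $\ell$ shows that subsheaves of $\cM$ have slope at most $\kappa$. Second, considering $\cF\cap\cM$ and the image of $\cF$ in $\cG$, we get
\begin{equation}\label{sub}
\deg\cF(-mH)\le\gamma-(m-C)\rk(\cF\cap\cM).
\end{equation}

Let $r_i,h_i,u_i$ be the ranks and the two slopes of the Harder--Narasimhan factors of $\cK(-kH)$. The $h_i$ are positive and decreasing. For real numbers $h>0$ and $u$ we have
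\[
2hu-u^2-k^2\le\begin{cases}2(h-k)u&\text{if }h\ge k,\\ k(h-k)&\text{if }h<k.\end{cases}
\]
By the first fact, the partial sums of $\sum r_i(u_i-k)$ are non-positive. Summation by parts gives $\sum_{h_i\ge k}r_i(h_i-k)(u_i-k)\le0$. So \eqref{bogY} yields
\[
\psi(\cK)\le k\sum_{h_i\ge k}r_i(h_i-k)+k\sum_ir_i(h_i-k).
\]
The first sum is $\deg\cF(-mH)$ for a subsheaf $\cF\subset\cK$, and the second is $\deg\cK(-mH)$. By \eqref{sub}, $\psi(\cK)\le2k\gamma-k(m-C)\rho_0$. With \eqref{psi} and $\rho_0\le R$ we obtain
\begin{equation}\label{psiU}
\psi(\cU)\ge2k^2\rho_0-N\nu\kappa^2-O(\kappa).
\end{equation}

On the other hand, each slope $\mu$ of $\cU$ lies in $[-C,k]$, so $(k-\mu)^2-k^2\le-k\mu+C(k-\mu)$. By \eqref{bogY} and \eqref{degU},
\[
\psi(\cU)\le-k\deg\cU+C(k\rk\cU-\deg\cU)\le-k\deg\cU+O(\kappa).
\]
Comparing with \eqref{psiU} gives $\deg\cU+2k\rho_0\le N\kappa/2+O(1)$. By \eqref{degU} we get $\rho_0+\rho_1\le N/8+O(1/\kappa)$. The left side is an integer, so \eqref{small} holds for large $\kappa$.

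\emph{Step 4: exterior powers.}
Let $\cN'$ be the image of $\cN$ in $\cU$, and let $S$ be the generic fibre of $\cN'\cap\oM$. It has codimension at most $\epsilon$ in the generic fibre of $\oM$. Set $\cU'=\oM+\cN'$, and let $\rho$ and $d'$ be the rank and the degree of $\cU'/\oM$. The slopes of $\cU$ and $\oM$ are at least $-C$, so \eqref{small} gives
\[
\rho\le N/8,\qquad d'\le N\kappa/2+O(1).
\]

We now work on $\bP^n$ outside a subset of codimension two, where $\oM$ and $\cU'$ are locally free. Take an exterior power of $\cU'^\star\to\oM^\star$ and twist by $\det\cU'$. This gives a map
\[
\textstyle\bigwedge^{j+\rho}\cU'\longrightarrow\bigwedge^j\oM\otimes\det\cU'\otimes\det\oM^{-1}=(\bigwedge^j\oM)(d').
\]
At the generic point, $\cN'$ maps onto $\cU'/\oM$ with kernel $S$. So this map sends $\bigwedge^{j+\rho}\cN'$ onto $\bigwedge^jS$. As $\cN'(s)$ is generically generated by global sections, $\bigwedge^jS$ is spanned by global sections of $(\bigwedge^j\oM)^{\star\star}((j+\rho)s+d')$. Finally, for $j\ge5N/8$ and $\kappa$ large,
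\[
(j+\rho)s+d'\le\Bigl(\frac65(4n+1)+\frac45\Bigr)\kappa j+O(1)\le6n\kappa j .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{zero}}

Theorem \ref{zero} and the case $n=2$ of Theorem \ref{main} are unchanged when $\cL$ is replaced by a power. In these cases we assume that $\cL$ is very ample. We keep the notation of Proposition \ref{cartier}.

\begin{lem}\label{key}
Let $t>\tau$, and choose $N$ with $(N+r)\tau^2<Nt^2$. In almost every reduction there is an integer $m\le tp$ with the following property. For every point $z\in P$ above the generic point of $X$, some positive multiple of $p\xi+q^*(B+mH)$ has a section which does not vanish at $z$.

If $N=1$, then moreover $\cV^\star(mH)$ is generically generated by global sections.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of $X$. By Proposition \ref{cartier}(c), evaluation on $v,\dots,\lambda^{N-1}v$ gives a surjection
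\begin{equation}\label{eval}
\cV^\star_\eta\otimes k(z)\longrightarrow k(z)^N .
\end{equation}
Passing to the dual of a torsion-free sheaf does not decrease $\ch_2\cdot H^{n-2}$. So the slopes of $\cV^\star$ are $O(1)$, and
\begin{equation}\label{chV}
-2\ch_2(\cV^\star)H^{n-2}\le(N+r)\delta p^2+O(p).
\end{equation}

\emph{The case $n=2$.}
Let $m=\lfloor tp\rfloor$ and $R=\rk\cV$. Serre duality and the bound on the slopes give $H^2(\cV^\star(mH))=0$. Let $g$ be the rank of the subsheaf of $\cV^\star(mH)$ generated by global sections. Riemann--Roch, and \eqref{sections} applied to this subsheaf, give
\[
\frac{p^2}2\bigl(Rt^2H^2-(N+r)\delta\bigr)-O(p)\le h^0(\cV^\star(mH))\le\frac{p^2}2\,gt^2H^2+O(p).
\]
Since $\delta=\tau^2H^2$, we get $R-g<N$ for large $p$. So some global section has non-zero image under \eqref{eval}. Evaluating it on a suitable $\lambda^iv$ gives the required section on $P$. If $N=1$, then $g=R$.

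\emph{The case $n\ge3$.}
Fix over $\mathbb C$ a finite morphism $\varphi:X\to\bP^n$ with $\varphi^*\cO(1)=\cL$. Its degree is $d=H^n$. Set
\[
\nu=d^{1/(n-1)},\qquad\kappa=\lfloor tp/6n\rfloor,\qquad m=6n\kappa .
\]
The condition on $N$ reads
\begin{equation}\label{choice}
(N+r)\delta<N\nu\,(t/6n)^2 .
\end{equation}
We check the hypotheses of Proposition \ref{pn} for the reflexive sheaf $\cM=\varphi_*\cV^\star$. Outside codimension two, it is an iterated extension of $N+r$ copies of $\cM_1=\varphi_*\cV_1^\star$.

Grothendieck--Riemann--Roch gives $\deg\cM_1=O(1)$ and
\[
-2\ch_2(\cM_1)\le\delta p^2+O(p),\qquad-2\ch_2(\cM)\le(N+r)\delta p^2+O(p).
\]
If $\cF\subset\cM_1$ is semistable, then so is $\varphi^*\cF$, since $\varphi$ is separable for $p>d$. It has a non-zero map to $\cV_1^\star$, so $\mu(\cF)\le O(1)$. Hence the slopes of $\cM_1$ and of $\cM$ are $O(1)$.

Let $(a_i')$ be the splitting type of $\cM_1$ on a general line $\ell$. Lemma \ref{split} gives $\sum a_i'^2\le\delta p^2+O(p)$. The curve $X_\ell=\varphi^{-1}(\ell)$ is smooth and connected of fixed genus, so $\varphi_*\cO_{X_\ell}$ has bounded splitting type. A summand $\cO(a)$ of $\cM_1|_\ell$ gives, by adjunction, non-zero maps $\varphi^*\cO(a)\to\cV_1^\star|_{X_\ell}$ and $\cV_1^\star|_{X_\ell}\to\varphi^!\cO(a)$. Their direct images
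\[
(\varphi_*\cO_{X_\ell})(a)\to\cM_1|_\ell\qquad\text{and}\qquad\cM_1|_\ell\to(\varphi_*\cO_{X_\ell})^\star(a)
\]
both have rank $d$. So at least $d$ of the $a_i'$ are within $O(1)$ of the largest one, and likewise for the smallest one. It follows that
\[
\max|a_i'|\le p\sqrt{\delta/d}+o(p).
\]
On a line, the splitting type of an extension is majorized by that of the direct sum. So the splitting type $(a_i)$ of $\cM$ satisfies
\[
\max|a_i|\le p\sqrt{\delta/d}+o(p),\qquad\sum a_i^2\le(N+r)\delta p^2+O(p).
\]
By \eqref{choice} and $d\ge\nu$, Proposition \ref{pn} applies for large $p$.

If $N=1$, it gives $\cM_0=0$ and shows that $\cM(m)$ is generically generated. Then so is $\cV^\star(mH)$.

In general, let $\rho=\rk\cM_0\le N/8$. The transpose of $\lambda$, still denoted by $\lambda$, is a nilpotent endomorphism of $\cM$ preserving $\cM_0$. So $\lambda^\rho$ kills $\cM_0$ and induces a map $\oM\to\cM$. Over the function field of $\bP^n$, the space $\lambda^\rho S$ has codimension at most $Nd/4$ in $\lambda^\rho\cV^\star_\eta$. Its span over the function field of $X$ therefore has codimension at most $N/4$.

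By \eqref{eval}, evaluation on $v,\dots,\lambda^{N-\rho-1}v$ maps $\lambda^\rho\cV^\star_\eta\otimes k(z)$ onto $k(z)^{N-\rho}$. So the image of $\lambda^\rho S$ spans a subspace of dimension
\[
j\ge N-N/8-N/4=5N/8 .
\]
Consider the composite $\varphi^*\oM\to\varphi^*\cM\to\cV^\star$, where the first map is $\lambda^\rho$. By reflexivity, it turns a global section of $(\bigwedge^j\oM)^{\star\star}(mj)$ into a global section of $(\bigwedge^j\cV)^\star(mjH)$. Evaluating this on $\lambda^{i_1}v\wedge\dots\wedge\lambda^{i_j}v$ gives a section of $j(p\xi+q^*(B+mH))$ on $P$. The global sections span a space containing $\bigwedge^jS$, so one of the resulting sections is non-zero at $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t>t'>\tau$. Choose a $\bQ$-divisor $\Gamma$ such that $\Gamma-\beta-t'H$ and $\beta+tH-\Gamma$ are ample, and set $\Lambda=\xi+q^*\Gamma$. In almost every reduction, $\Gamma-(B+mH)/p$ is ample for all $m\le t'p$.

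Let $Z\subset P$ be a closed subvariety dominating $X$. Apply Lemma \ref{key} with $t'$ to the generic point of the reduction of $Z$. We find that in almost every reduction $\Lambda$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor not containing $Z$. By Proposition \ref{lift}, $Z\not\subset\bB(\Lambda+\eta A)$ for every rational $\eta>0$.

Thus no component of $\bB(\Lambda+\eta A)$ dominates $X$. By Lemma \ref{fibre}, $\cA^\star\langle\Gamma_\eta\rangle$ is weakly positive. For small $\eta$ the class $\beta+tH-\Gamma_\eta$ is ample, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $x\in X^\circ\setminus D$ and $z\in P_x$ be closed points. Let $\Gamma$ be a $\bQ$-divisor with $\Gamma-\beta$ ample, and set $\Lambda=\xi+q^*\Gamma$. Since $\tau=0$ we can take $N=1$, so that $\cV$ has rank $R=r(r+1)$. Given $\varepsilon>0$, choose $t>0$ such that $\Gamma-\beta-tH$ is ample and $RtH^n<\varepsilon$.

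By Lemma \ref{key}, almost every reduction has sections $f_1,\dots,f_R$ of $\cV^\star(mH)$, with $m\le tp$, whose determinant $\Delta$ is non-zero. The divisor of $\Delta$ has degree $RmH^n+O(1)<\varepsilon p$. So $\ord_x\Delta<\varepsilon p$.

By Proposition \ref{cartier}(c), there is a section $f$ of $\cV^\star(mH)$ near $x$ such that $f(v)$ does not vanish at $z$. Cramer's rule gives $\Delta f=\sum g_if_i$, where the $g_i$ are regular in codimension one and hence regular near $x$. As $q$ is smooth at $z$, some $f_i(v)$ has order less than $\varepsilon p$ at $z$. It is a global section of $p\xi+q^*(B+mH)$, and $\Gamma-(B+mH)/p$ is ample.

So Proposition \ref{lift} applies to $Z=\{z\}$. Hence $P_x$ does not meet $\bB(\Lambda+\eta A)$ for any rational $\eta>0$. By Lemma \ref{fibre}, $\cA^\star\langle\Gamma_\eta\rangle$ is weakly positive at $x$. It remains to let $\eta$ tend to $0$ and $\Gamma$ tend to $\beta$.
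\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $G$ be a divisor with $G\cdot H^{n-1}=0$. Take $D=\emptyset$, $\theta=0$, $\cA=\cO(G)$ and $\cE=\cA\oplus\cO^{r-1}$. This bundle is polystable of degree zero, and $\delta=-G^2H^{n-2}$. If $\cA^\star\langle tH\rangle$ is weakly positive, then $tH-G$ is pseudo-effective. Replacing $G$ by a positive multiple scales $\sqrt\delta$ and the resulting lower bound on $t$ by the same factor.

For (1), let $X=\bP^1\times\bP^{n-1}$, with $H$ of bidegree $(1,1)$ and $G$ of bidegree $(n-1,-1)$. Then $G\cdot H^{n-1}=0$ and $\delta=H^n=n$. The class $tH-G$ is pseudo-effective only for $t\ge n-1$. So any admissible constant is at least
\[
\frac{n-1}{\sqrt n}\;n^{1/(2n-2)},
\]
which equals $1$ for $n=2$.

For (2), let $X=\bP(\cO\oplus\cO(a))$ over $\bP^{n-1}$, with $a\ge1$. Let $\Sigma$ be the section with normal bundle $\cO(-a)$, and let $h$ be the pull-back of a hyperplane. The divisor $H=\Sigma+(a+1)h$ is ample and globally generated, and
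\[
d:=H^n=\frac{(a+1)^n-1}a,\qquad\Sigma\cdot H^{n-1}=1,\qquad\Sigma^2\cdot H^{n-2}=-a .
\]
For $G=d\Sigma-H$ we get $G\cdot H^{n-1}=0$ and $\delta=ad^2+d$. Intersecting with the fibres of $X\to\bP^{n-1}$ shows that $tH-G$ is pseudo-effective only for $t\ge d-1$. Since $d\sim a^{n-1}$, the ratio of $d-1$ to $\sqrt\delta/d^{1/(2n-2)}$ tends to $1$ as $a\to\infty$. \qed

\end{document}
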